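\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\kr}{[\cdot,\cdot]}
\newcommand{\pf}{\noindent{\bf Proof:}\\}
\newcommand{\kasten}{\hspace*{\fill}$\square$\vspace{1ex}}

\title{Eigenfunction expansions for beams and plates with locally distributed Kelvin--Voigt damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

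\begin{document}
\maketitle

\begin{abstract}
We study $\ddot z+A_0z+D\dot z=0$ when the damping is as strong as the stiffness on one part of a structure and absent on the rest. For Kelvin--Voigt damping on Lipschitz patches, in any dimension and with bounded measurable coefficients, the generator splits into three parts: a bounded self-adjoint operator in a Pontryagin space, a self-adjoint operator in a Hilbert space, and an operator with non-real eigenvalues and a complete system of root vectors. For strings, beams and two-dimensional plates these root vectors form a Riesz basis with parentheses, whatever the shape of the patches. For the Euler--Bernoulli beam the parentheses have bounded size, and they are not needed if the undamped part is an interval.
\end{abstract}

\section{Introduction}

A beam or plate which carries viscoelastic or piezoelectric patches is modelled by
\begin{equation}\label{pde}
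\varrho\,\frac{\partial^2u}{\partial t^2}+(-1)^m\operatorname{div}^m\Big[E\,\nabla^mu+C_d\,\nabla^m\frac{\partial u}{\partial t}\Big]=0,\qquad x\in\Omega\subset\R^n,\ t>0,
\end{equation}
with $m=2$, see \cite{BSW}. The choice $m=1$ gives strings and membranes. The damping coefficient $C_d$ is bounded below on the patches and vanishes outside them. With boundary conditions, \eqref{pde} becomes an equation $\ddot z+A_0z+D\dot z=0$ in a Hilbert space $H$, to which we return in Section~6. Its solutions are given by the contraction semigroup in $\cH=\mathcal D(A_0^{1/2})\times H$ with generator
\[
\cA=\begin{bmatrix}0&I\\-A_0&-D\end{bmatrix}.
\]
We ask whether every motion of finite energy can be expanded in the modes of $\cA$.

Expansion theorems for $\cA$ go back to Krein and Langer \cite{KL}. Lancaster and Shkalikov \cite{LS} treated $D=\alpha A_0+B$ with $B$ relatively compact. Jacob, Trunk and Winklmeier \cite{JTW} assumed that $A_0^{-1}$ is compact and $0\notin\sigma_{ess}(A_0^{-1}D)$. They proved that the semigroup is analytic and that $\cA$ is the sum of a self-adjoint operator in a Hilbert space and a bounded one in a Pontryagin space. Under further conditions they obtained a Riesz basis of root vectors. In \eqref{pde} their hypothesis requires the damping to cover all of $\Omega$.

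Once a part of $\Omega$ is undamped, $A_0^{-1}D$ has an infinite-dimensional kernel and analyticity is lost \cite{LL}. The extensive literature on this case is mainly about energy decay, see \cite{Bu,BS,CLL,HLZ,LL}. Spectra of locally damped strings are studied in \cite{Re,XM}. The closest expansion theorem known to us is that of Zhang and Zuazua \cite{ZZ}, who derive a Riesz basis for a one-dimensional heat--wave system with constant coefficients from explicit asymptotics. We know of no such theorem for a beam with patches, and of none in dimension $n\ge2$. The general basis theorems of Markus and Matsaev and their successors \cite{Ma,MS,Sh} concern subordinate perturbations of self-adjoint or normal operators. Here $D$ has the order of $A_0$, which is twice the order of the undamped generator.

We prove the following for Lipschitz patches and bounded measurable $\varrho$, $E$, $C_d$ (Theorem \ref{plate}). In every dimension, $\cA$ is the direct sum of three operators. Two are of the kind found in \cite{JTW}. The third has non-real eigenvalues $\lambda_j$ and a complete system of root vectors. For strings, beams and two-dimensional plates,
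\begin{equation}\label{density}
\sum_{|\lambda_j|\le R}|\Real\lambda_j|\le CR,\qquad R\ge1,
\end{equation}
and the root vectors of the third operator form a Riesz basis with parentheses. No geometric control condition, gap condition or information on individual eigenfunctions is used. Plates are the borderline case of the argument, and the bound \eqref{density} cannot be weakened in the abstract basis theorem on which it rests.

For the beam of \cite[Section 6]{JTW}, with $C_d$ now allowed to vanish on intervals, the parentheses have bounded size. If $C_d$ takes finitely many values and the undamped part is an interval or empty, then $\cH$ has an ordinary Riesz basis of root vectors (Theorem \ref{beam}). For membranes and for $n\ge3$ we obtain the decomposition and completeness, but no basis.

The paper is organized as follows. Section 2 shows that completeness and \eqref{density} imply the basis property for any dissipative operator. Section 3 contains the assumptions and a resolvent estimate. The decomposition is proved in Section 4 and the bound \eqref{density} in Section 5. Section 6 applies the results to \eqref{pde}.

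\section{Root vectors of dissipative operators}

Let $T$ be a maximal dissipative operator with compact resolvent in a Hilbert space $\cX$. Its eigenvalues $\lambda_j$ are repeated according to algebraic multiplicity. For $G\subset\C$ let $\cX(G)$ be the span of the root vectors belonging to eigenvalues in $G$. Finite-dimensional subspaces $\cX_k$ form a {\em Riesz basis of subspaces} if their span is dense and $\|\sum x_k\|^2\asymp\sum\|x_k\|^2$ for all finite sums with $x_k\in\cX_k$. If the $\cX_k$ are spanned by root vectors, we speak of a {\em Riesz basis with parentheses}. We write $\mathfrak S_p$ for the Schatten classes and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

We use two classical results.
\begin{itemize}
\item[(F1)] Suppose that the resolvent of $T$ is in $\mathfrak S_p$. Suppose that it is bounded near infinity on finitely many rays which divide $\C$ into sectors of opening less than $\pi/p$. Then the root vectors of $T$ are complete \cite[XI.9.31]{DS}.
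\item[(F2)] If $T$ is injective, then $\int_0^\infty\|(-T)^{1/2}(t-T)^{-1}x\|^2\,dt\le C\|x\|^2$, and likewise for $T^*$. See \cite{Mc} and \cite[Chapter 7]{Ha}.
\end{itemize}

The idea of combining von Neumann's inequality with interpolation in $H^\infty$ is due to Katsnelson \cite{Ka}; for groups of eigenvalues it was developed by Vasyunin and Nikolski, see \cite{Ni}. The next proposition is a form of it, proved by Carleson's duality argument \cite{Ga}.

\begin{prop}\label{interp}
Assume that the root vectors of $T$ are complete. Let $G_k$ be disjoint open discs or annuli, centred on the imaginary axis, which cover $\sigma(T)$. Let $\gamma$ be the part of $\bigcup\partial G_k$ in the open left half plane. If arc length on $\gamma$ is a Carleson measure and
\begin{equation}\label{blaschke}
\sup_{z\in\gamma}\ \sum_j\frac{|\Real z|\,|\Real\lambda_j|}{|z-\lambda_j|^2}<\infty,
\end{equation}
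then the $\cX(G_k)$ form a Riesz basis of subspaces.
\end{prop}
\pf
Let $\cM$ be the sum of finitely many $\cX(G_k)$, and let $U$ act on $\cX(G_k)\subset\cM$ as a sign $e_k=\pm1$. It suffices to bound $\|U\|$ independently of $\cM$ and the signs. Indeed $U^2=I$, and averaging over the signs then gives both inequalities.

An eigenvector of $T$ with imaginary eigenvalue is also an eigenvector of $T^*$ and splits off orthogonally. So we may assume that $T|\cM$ has no imaginary eigenvalues. Let $B$ be the finite Blaschke product in the left half plane whose zeros are the eigenvalues of $T|\cM$. Then
\[
|B(z)|^{-2}=\prod\Big(1+\frac{4|\Real z|\,|\Real\lambda_j|}{|z-\lambda_j|^2}\Big),
\]
so \eqref{blaschke} gives $|B|\ge\delta$ on $\gamma$, with $\delta\in(0,1]$ independent of $\cM$.

Choose $f\in H^\infty$ such that $(f-e_k)/B$ is holomorphic at the zeros of $B$ in $G_k$, for every $k$. Then $U=(f+Bg)(T|\cM)$ for all $g\in H^\infty$. Von Neumann's inequality and duality give
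\[
\|U\|\le\inf_{g\in H^\infty}\|f+Bg\|_\infty=\sup_{\|h\|_{H^1}\le1}\Big|\int_{i\R}\frac{fh}{B}\,dz\Big|.
\]
By the residue theorem the last integral equals $\sum_ke_k\int h/B\,dz$, taken over the boundaries of the left halves of the $G_k$. Its modulus is at most $1+2\delta^{-1}\int_\gamma|h|\,|dz|$. This is bounded by Carleson's embedding theorem.
\kasten

\begin{thm}\label{basis}
Assume that the root vectors of $T$ are complete and that \eqref{density} holds. Then there are $R_k\in[4^k,2\cdot4^k]$, $k\ge1$, such that the spaces $\cX(\{|\lambda|<R_1\})$ and $\cX(\{R_k<|\lambda|<R_{k+1}\})$ form a Riesz basis of subspaces.
\end{thm}
\pf
Put $x_j=|\Real\lambda_j|$ and let $\nu_k$ be the restriction of the measure $\sum_jx_j\delta_{|\lambda_j|}$ to $I_k=[4^k/2,4^{k+1}]$. Its mass is $O(4^k)$. By the weak type inequality for the Hardy--Littlewood maximal function there are a constant $C_1$ and points $R_k\in[4^k,2\cdot4^k]$, different from all $|\lambda_j|$, such that
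\[
\nu_k([R_k-s,R_k+s])\le C_1s\qquad\text{for all }s>0 .
\]
Let $|z|=R_k$ and $x=|\Real z|$. If $|\lambda_j|\in I_k$, then $x_j\le C_1\big|R_k-|\lambda_j|\big|\le C_1|z-\lambda_j|$. Since $x\le x_j+|z-\lambda_j|$, we get
\[
x+\big|R_k-|\lambda_j|\big|\le(C_1+2)|z-\lambda_j|.
\]
The contribution of these $j$ to \eqref{blaschke} is therefore at most $(C_1+2)^2$ times
\[
\int\frac{x\,d\nu_k(t)}{(x+|R_k-t|)^2}\le\int_0^\infty\frac{2x\,C_1s}{(x+s)^3}\,ds=C_1 .
\]
For the other $j$ we have $|z-\lambda_j|\ge\frac12\max\{R_k,|\lambda_j|\}$, and dyadic summation of \eqref{density} bounds their contribution. The radii grow geometrically, so arc length on the semicircles is a Carleson measure. Proposition \ref{interp} applies.
\kasten

\begin{rem}\rm
The order of growth in \eqref{density} is optimal. Let $t_j\uparrow\infty$ with $t_{j+1}-t_j\to0$ and $\sum t_j^{-2}<\infty$. Take for $T$ the generator of the backward shift on the closed span of the functions $e^{(-1+it_j)t}$ in $L^2(0,\infty)$. The angle between consecutive eigenvectors tends to zero, so there is no Riesz basis with parentheses. The left side of \eqref{density}, divided by $R$, can be made to tend to infinity as slowly as we please.
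\end{rem}

\section{Framework and preliminary results}

The following assumptions are in force in Sections 3--5.

\medskip
{\bf (A1)} $A_0$ is self-adjoint and uniformly positive in $H$, and $A_0^{-1/2}\in\mathfrak S_p$ for some $p<\infty$. The space $V=\mathcal D(A_0^{1/2})$ carries the scalar product $a(u,v)=\la A_0^{1/2}u,A_0^{1/2}v\ra$, and $a[u]=a(u,u)$.

\medskip
{\bf (A2)} $D:V\to V^*$ is given by a bounded non-negative form $d$. Thus $S=A_0^{-1}D$ is a bounded non-negative operator in $V$.

\medskip
The domain of $\cA$ consists of the $(z,w)\in V\times V$ with $A_0z+Dw\in H$. From \cite[Section 3]{JTW} we take that $\cA$ is maximal dissipative in $\cH=V\times H$, with
\begin{equation}\label{inverse}
\Real\la\cA(z,w),(z,w)\ra=-d[w],\qquad \cA^{-1}=\begin{bmatrix}-S&-A_0^{-1}\\ I&0\end{bmatrix},
\end{equation}
and that $\cA$ is self-adjoint in the Krein space $(\cH,\kr)$, where $[(z,w),(z,w)]=a[z]-\|w\|^2$. For Krein spaces we refer to \cite{AI}.

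In the next assumption $P$ plays the role of restriction to the patches.

\medskip
{\bf (A3)} There is an orthogonal projection $P$ in $H$ with the following property. Let $V_0=V\cap\ker P$ and let $V_1$ be its orthogonal complement in $V$. Then $d$ vanishes on $V_0$, and $d[u]+\|Pu\|^2\ge c_0\,a[u]$ for $u\in V_1$, with $c_0>0$.

\medskip
Write $P^\perp=I-P$. For $r\ge1$ define quadratic forms on $V$ and $V_1$, respectively, by
\[
p_r[w]=d[w]+r\|Pw\|^2,\qquad
f_r[u]=\inf_{v\in V_0}\big(r\|P^\perp(u+v)\|^2+r^{-1}a[v]\big).
\]
Let $F_r\ge0$ be the operator of the form $f_r$ in the Hilbert space $(V_1,p_r)$. It compares, at frequency $r$, the energy needed to drag the undamped part along with the energy inside the patches.

\medskip
{\bf (A4)} $\eps(r):=\|F_r\|+(c_0r)^{-1}\to0$ as $r\to\infty$.

\medskip
For $P=I$ we have $F_r=0$, and (A3) is the hypothesis $0\notin\sigma_{ess}(S)$ of \cite{JTW}.

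\begin{prop}\label{res}
Let $\lambda=re^{i\phi}$ with $r\ge1$, $|\phi|\le\pi$, and put $\kappa=|\cos\phi|\cos(\phi/2)$.
\begin{enumerate}
\item If $\kappa\ge16\eps(r)$, then $\lambda\in\rho(\cA)$ and $\|(\cA-\lambda)^{-1}\|\le4/(\kappa r)$.
\item If $|\phi|\ge2\pi/3$, $\eps(r)\le1/100$ and $\lambda$ is an eigenvalue, then $[\xi,\xi]<0$ for every eigenvector $\xi$ belonging to $\lambda$. Hence $\lambda$ is real and there are no associated vectors.
\end{enumerate}
\end{prop}
\pf
The equation $(\cA-\lambda)(z,w)=(x,y)$ means that $z=(w-x)/\lambda$ and, for all $w'\in V$,
\begin{equation}\label{pencil}
Q_\lambda(w,w'):=\lambda^{-1}a(w,w')+d(w,w')+\lambda\la w,w'\ra=\lambda^{-1}a(x,w')-\la y,w'\ra .
\end{equation}
Put $h_r[w]=r^{-1}a[w]+r\|P^\perp w\|^2$ and $\|w\|_r^2=h_r[w]+p_r[w]$. Let $W_r$ be the orthogonal complement of $V_0$ for this norm, and write $\eps=\eps(r)$.

A vector $u\in W_r$ minimizes $h_r$ on $u+V_0$, because $p_r$ is constant there. If $u_1$ is its component in $V_1$, then
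\[
h_r[u]=r^{-1}a[u_1]+f_r[u_1]\le\eps\,p_r[u_1]\le\eps\|u\|_r^2 .
\]
Consequently, for $v\in V_0$ and $u\in W_r$,
\begin{gather*}
\Real Q_\lambda(v,v)=\cos\phi\,\|v\|_r^2,\qquad
\Real\big(e^{-i\phi/2}Q_\lambda(u,u)\big)\ge\big(\cos\tfrac\phi2-2\eps\big)\|u\|_r^2,\\
|Q_\lambda(v,u)|,\ |Q_\lambda(u,v)|\le h_r[v]^{1/2}h_r[u]^{1/2}\le\eps^{1/2}\|v\|_r\|u\|_r .
\end{gather*}

1. The map $w=v+u\mapsto w'=\operatorname{sgn}(\cos\phi)\,v+e^{i\phi/2}u$ is unitary for $\|\cdot\|_r$. Since $16\eps\le\kappa$,
\[
2\eps^{1/2}\|v\|_r\|u\|_r\le\tfrac14\big(|\cos\phi|\,\|v\|_r^2+\cos\tfrac\phi2\,\|u\|_r^2\big),
\]
and therefore $\Real Q_\lambda(w,w')\ge\frac\kappa2\|w\|_r^2$. The right side of \eqref{pencil} is bounded by $r^{-1/2}\|(x,y)\|\,\|w'\|_r$. By the Lax--Milgram lemma there is a unique solution, and $\|w\|_r\le2\kappa^{-1}r^{-1/2}\|(x,y)\|$. For $\|(x,y)\|=1$ this gives $\|w\|\le2/(\kappa r)$ and $a[z]^{1/2}\le3/(\kappa r)$.

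2. Let $\xi=(w/\lambda,w)$ and $w=v+u$. From $Q_\lambda(w,v)=0$ and $|\cos\phi|\ge\frac12$ we get $\|v\|_r\le2\eps^{1/2}\|u\|_r$. Hence $h_r[w]\le9\eps\|w\|_r^2$. From $Q_\lambda(w,w)=0$ we get $d[w]\le r^{-1}a[w]+r\|w\|^2$. Together,
\[
r^{-1}a[w]\le18\eps\big(r^{-1}a[w]+r\|w\|^2\big),
\]
so $[\xi,\xi]=r^{-2}a[w]-\|w\|^2<0$. In a Krein space, an eigenvector which has a non-real eigenvalue or an associated vector is neutral.
\kasten

\section{Decomposition of the phase space}

The following theorem extends \cite[Corollary 4.4]{JTW} by a third summand, which carries the oscillations.

\begin{thm}\label{split}
There are $r_0>0$ and a decomposition $\cH=\cH_b\dotplus\cH_-\dotplus\cH_o$ into closed subspaces which reduce $\cA$ and are mutually orthogonal with respect to $\kr$, with the following properties.
\begin{enumerate}
\item $(\cH_b,\kr)$ is a Pontryagin space. The operator $\cA|\cH_b$ is bounded and self-adjoint in it. Its spectrum is $\sigma(\cA)\cap\{|\lambda|<r_0\}$ and contains $\sigma_{ess}(\cA)$.
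\item $(\cH_-,-\kr)$ is a Hilbert space. The operator $\cA|\cH_-$ is self-adjoint in it, with discrete spectrum in $(-\infty,-r_0)$. In particular $\cH_-$ has a Riesz basis of eigenvectors.
\item $\cA|\cH_o$ has compact resolvent and a complete system of root vectors. Its eigenvalues are non-real and satisfy $|\Real\lambda|\le32\,\eps(|\lambda|)\,|\lambda|$.
\end{enumerate}
If $\dim V_0=\infty$, then $\dim\cH_o=\infty$ and the semigroup is not analytic.
\end{thm}
\pf
{\em Step 1. The bounded part.} By (A3), $S$ vanishes on $V_0$, and on $V_1$ it is a compact perturbation of a uniformly positive operator. Hence $\sigma(S)\subset\{0\}\cup[s_0,\infty)$ for some $s_0>0$. By \eqref{inverse} and (A1), $\cA^{-1}+(S\oplus0)\in\mathfrak S_p$. It follows that
\begin{equation}\label{ess}
\sigma_{ess}(\cA)=\{-1/s\mid s\in\sigma_{ess}(S),\ s\ne0\}.
\end{equation}
The complement of this set is connected, so the rest of $\sigma(\cA)$ consists of isolated eigenvalues of finite algebraic multiplicity.

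Fix $r_0>\max\{1,1/s_0\}$ such that $\eps(r)\le1/100$ for $r\ge r_0$ and the circle $|\lambda|=r_0$ lies in $\rho(\cA)$. Let $\Pi$ be the Riesz projection for its interior. It is self-adjoint with respect to $\kr$. Put $\cH_b=\Pi\cH$ and $\cH_\infty=(I-\Pi)\cH$.

Integrating the resolvents of $\cA^{-1}$ and $-(S\oplus0)$ over the circle of radius $1/r_0$ gives
\begin{equation}\label{proj}
\Pi-(P_S\oplus0)\in\mathfrak S_p,
\end{equation}
where $P_S$ is the orthogonal projection of $V$ onto $\operatorname{ran}S$. So the map $(z,w)\mapsto w$ is compact on $\cH_b$, and $\kr$ has finitely many negative squares there. This proves Part 1. It also follows from \eqref{proj} that $\cA^{-1}(I-\Pi)\in\mathfrak S_p$.

{\em Step 2. The spectrum near infinity.} The operator $\cB=\cA|\cH_\infty$ is maximal dissipative. By Proposition \ref{res} its resolvent is $O(1/|\lambda|)$ on every ray except the negative and the two imaginary half-axes. By (F1) the span $\mathcal R$ of its root vectors is dense in $\cH_\infty$.

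Proposition \ref{res} also shows that an eigenvalue of $\cB$ is either real, with a negative definite eigenspace and no associated vectors, or satisfies $|\cos(\arg\lambda)|\le32\,\eps(|\lambda|)<1/3$. Let $\Pi_-$ be the projection in $\mathcal R$ onto the root vectors of the first kind along those of the second.

{\em Step 3. $\Pi_-$ is bounded.} Put $\mu_\pm=e^{\pm3\pi i/4}$. The function
\[
g(\lambda)=\int_0^\infty\frac{\lambda\,dt}{(\lambda-t\mu_+)(\lambda-t\mu_-)}
\]
is holomorphic off the rays through $\mu_\pm$ and homogeneous of degree zero. So it equals $g(-1)<0$ in the sector around the negative half-axis and $g(1)>0$ in the complementary sector. For $\xi\in\mathcal R$ we obtain
\[
g(1)\xi+\big(g(-1)-g(1)\big)\Pi_-\xi=\int_0^\infty\cB(\cB-t\mu_+)^{-1}(\cB-t\mu_-)^{-1}\xi\,dt .
\]
The integrand is $-K_tU_tK_t\xi$, where
\[
K_t=(-\cB)^{1/2}(t-\cB)^{-1},\qquad U_t=(t-\cB)^2(\cB-t\mu_+)^{-1}(\cB-t\mu_-)^{-1}.
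\]
By Step 2, $U_t$ is bounded uniformly in $t>0$. The scalar product of the integral with $\xi'\in\cH_\infty$ is thus at most $C\int_0^\infty\|K_t\xi\|\,\|K_t^*\xi'\|\,dt$, which is at most $C\|\xi\|\,\|\xi'\|$ by (F2).

{\em Step 4. Conclusion.} Extend $\Pi_-$ to $\cH_\infty$ by continuity, and let $\cH_-$ and $\cH_o$ be its range and kernel. They are the closed spans of the two kinds of root vectors, so they reduce $\cA$. Root vectors for eigenvalues $\lambda$ and $\mu$ with $\lambda\ne\overline\mu$ are $\kr$-orthogonal. Hence the three summands are mutually orthogonal, and each is a Krein space. As $\cH_-$ is non-positive, $-\kr$ is an equivalent Hilbert scalar product on it. This proves Parts 2 and 3.

Finally let $\dim V_0=\infty$. By \eqref{proj}, $\Pi$ is compact on $V_0\times\{0\}$. There $[(I-\Pi)\xi,(I-\Pi)\xi]=\|\xi\|^2-[\Pi\xi,\xi]$, so $\cH_\infty$ contains an infinite-dimensional positive subspace. This forces $\dim\cH_o=\infty$. The eigenvalues in Part 3 then approach the imaginary directions, which excludes analyticity.
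\kasten

The bounded part is handled by the usual Pontryagin space argument, as in \cite{JTW}.

\begin{cor}\label{bounded}
Assume that $[\xi,\xi]>0$ for every eigenvector $\xi$ whose eigenvalue lies in $\sigma_{ess}(\cA)$. Then $\cA|\cH_b$ is the direct sum of a finite matrix and an operator similar to a self-adjoint one. If moreover $\sigma_{ess}(S)$ is countable, then $\cH_b$ has a Riesz basis of eigenvectors and finitely many associated vectors.
\end{cor}
\pf
By Pontryagin's theorem \cite{AI}, $\cA|\cH_b$ has a non-positive invariant subspace whose dimension is the number of negative squares. By assumption its eigenvalues lie outside $\sigma_{ess}(\cA)$. The Riesz projection for these eigenvalues and their conjugates has finite rank and is $\kr$-self-adjoint. Its range exhausts the negative squares, so its kernel in $\cH_b$ is a Hilbert space with respect to $\kr$. A self-adjoint operator with countable spectrum has an orthonormal basis of eigenvectors.
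\kasten

By \eqref{ess}, the assumption of the corollary holds if $\|A_0^{-1/2}\|<\inf(\sigma_{ess}(S)\setminus\{0\})$. This is condition (c) of \cite[Theorem 5.1]{JTW}.

\section{Expansion in eigenfunctions}

\begin{thm}\label{main}
Assume in addition that
\begin{equation}\label{trace}
\sup_{r\ge1}\ \tr F_r<\infty .
\end{equation}
Then the eigenvalues of $\cA|\cH_o$ satisfy \eqref{density}, and its root vectors form a Riesz basis with parentheses of $\cH_o$. The parentheses may be taken as in Theorem \ref{basis}.
\end{thm}

If $\sigma_{ess}(S)$ is countable and Corollary \ref{bounded} applies, the root vectors of $\cA$ therefore form a Riesz basis with parentheses of all of $\cH$.

We prove the theorem after a lemma on the dissipation. Let
\[
\Sigma=\{\lambda\mid|\lambda|>r_0,\ |\arg\lambda|<3\pi/4\}.
\]
This region contains the spectrum of $\cA|\cH_o$. By Proposition \ref{res},
\begin{equation}\label{ray}
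\|(\cA-\lambda)^{-1}\|\le C/|\lambda|\qquad\text{for }\lambda\in\partial\Sigma\cup(r_0,\infty).
\end{equation}
For $\lambda\in\rho(\cA)$ define $Y(\lambda):\cH\to V$ by $Y(\lambda)\xi=S^{1/2}w$, where $(z,w)=(\cA-\lambda)^{-1}\xi$. Thus $\|Y(\lambda)\xi\|_V^2=d[w]$. On $V_1$ we introduce the form
\[
q_\lambda(u,u')=\lambda^{-1}a(u,u')+d(u,u')+\lambda\la Pu,Pu'\ra .
\]
It is holomorphic in $\lambda$. For $\lambda=re^{i\phi}\in\overline\Sigma$ and $u\in V_1$,
\begin{equation}\label{coerc}
\Real\big(e^{-i\phi/2}q_\lambda(u,u)\big)\ge\big(\cos\tfrac{3\pi}8-\tfrac1{100}\big)p_r[u]\ge\tfrac13\,p_r[u].
\end{equation}

\begin{lem}\label{hs}
Under \eqref{trace} we have $\|Y(R)|\cH_o\|_2\le CR^{-1/2}$ for $R\ge2r_0$.
\end{lem}
\pf
Let $\lambda$ be as in \eqref{ray}, $r=|\lambda|$, $\xi=(x,y)$ and $(z,w)=(\cA-\lambda)^{-1}\xi$. Let $u$ be the component of $w$ in $V_1$, so that $Y(\lambda)\xi=S^{1/2}u$. Test \eqref{pencil} with $u'+v'$, where $u'\in V_1$ and $v'\in V_0$. This gives
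\begin{equation}\label{two}
q_\lambda(u,u')=\big\{\lambda^{-1}a(x,u')-\la Py,Pu'\ra\big\}-\big\{a(z,v')+\la\lambda w+y,P^\perp(u'+v')\ra\big\}.
\end{equation}
In particular the second brace does not depend on $v'$. By \eqref{coerc} we may solve with each brace separately, and we obtain $Y(\lambda)=Y_0(\lambda)+Y_1(\lambda)$.

The first brace is holomorphic in $\lambda$ and bounded by $Cr^{-1/2}\|\xi\|\,p_r[u']^{1/2}$. Since $d\le p_r$, the function $Y_0$ is defined and holomorphic on all of $\overline\Sigma$, and $\|Y_0(\lambda)\|\le C|\lambda|^{-1/2}$ there.

By \eqref{ray} we have $a[z]^{1/2}\le C\|\xi\|/r$ and $\|\lambda w+y\|\le C\|\xi\|$. Minimizing over $v'$, we see that the second brace is bounded by $Cr^{-1/2}\|\xi\|\,f_r[u']^{1/2}$. Write it as $p_r(G\xi,u')$ with $G:\cH\to(V_1,p_r)$. Then $GG^*\le Cr^{-1}F_r$. By \eqref{trace} and \eqref{coerc},
\begin{equation}\label{y1}
\|Y_1(\lambda)\|_2\le C|\lambda|^{-1/2}\qquad\text{for }\lambda\in\partial\Sigma\cup(r_0,\infty).
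\end{equation}

Now let $\xi$ be a root vector in $\cH_o$. Then $Y(\lambda)\xi$ is rational, vanishes at infinity and has all its poles in $\Sigma$. Closing the contour outside $\Sigma$ gives
\[
\int_{\partial\Sigma}\frac{Y(\lambda)\xi}{\lambda-R}\,d\lambda=0 .
\]
On the other hand, Cauchy's formula in $\Sigma$ holds for $Y_0$. Hence
\[
Y(R)\xi=Y_1(R)\xi-\frac1{2\pi i}\int_{\partial\Sigma}\frac{Y_1(\lambda)\xi}{\lambda-R}\,d\lambda .
\]
By completeness this holds for all $\xi\in\cH_o$. The claim follows from \eqref{y1}, since $|\lambda-R|\ge c(|\lambda|+R)$ on $\partial\Sigma$.
\kasten

\noindent{\bf Proof of Theorem \ref{main}:}\\
Let $R\ge2r_0$, and let $\cM$ be the span of the root vectors in $\cH_o$ whose eigenvalues satisfy $|\lambda_j|\le R$. On $\cM$ consider the Cayley transform $Z=(\cA+R)(\cA-R)^{-1}$. By \eqref{inverse},
\[
\|\xi\|^2-\|Z\xi\|^2=4R\,\|Y(R)\xi\|_V^2 .
\]
So the singular values of $Z$ satisfy $\sigma_i\le1$, and Lemma \ref{hs} gives $\sum(1-\sigma_i^2)\le C$.

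For $\xi\in\cM$ the rational function $\lambda(\cA-\lambda)^{-1}\xi$ is holomorphic and bounded on $\C\setminus\Sigma$. The maximum principle and \eqref{ray} give $R\,\|(\cA+R)^{-1}\xi\|\le C\|\xi\|$. Thus $\|Z^{-1}\|\le C$, that is, $\sigma_i\ge c>0$. All these constants are independent of $R$. It follows that
\[
\prod_{|\lambda_j|\le R}\Big(1-\frac{4R\,|\Real\lambda_j|}{|\lambda_j-R|^2}\Big)=|\det Z|^2=\prod_i\sigma_i^2\ge e^{-C}.
\]
Taking logarithms and using $|\lambda_j-R|\le2R$, we obtain \eqref{density}. The operator $\cA|\cH_o$ is maximal dissipative and has a complete system of root vectors, so Theorem \ref{basis} applies.
\kasten

\section{Examples: plates and beams with Kelvin--Voigt patches}

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and $m\in\{1,2\}$. Let $H=L^2(\Omega,\varrho\,dx)$, where $\varrho>0$ and $1/\varrho$ are bounded and measurable. The {\em patch set} $\omega\subset\Omega$ is a non-empty finite union of Lipschitz domains with disjoint closures. We assume that the interface $\Gamma=\partial\omega\cap\Omega$ is compact. Put
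\[
a[u]=\int_\Omega\la E\,\nabla^mu,\nabla^mu\ra\,dx,\qquad
d[u]=\int_\omega\la C_d\,\nabla^mu,\nabla^mu\ra\,dx .
\]
Here $E(x)$ and $C_d(x)$ are Hermitian operators on symmetric $m$-tensors. They are measurable, bounded and uniformly positive on $\Omega$ and $\omega$, respectively. This includes inhomogeneous and anisotropic Kirchhoff plates.

The form domain $V$ is a closed space with $H_0^m(\Omega)\subset V\subset H^m(\Omega)$, on which $a$ is equivalent to the square of the $H^m$-norm. We require $\chi V\subset V$ for every smooth $\chi$ which is locally constant near $\partial\Omega$. Clamped and hinged boundaries are examples.

\begin{thm}\label{plate}
In every dimension the conclusions of Theorem \ref{split} hold, and the non-real eigenvalues satisfy $|\Real\lambda|\le C|\lambda|^{1-1/(2m)}$. For strings, beams and plates, that is, for $(m,n)=(1,1)$, $(2,1)$, $(2,2)$, they also satisfy \eqref{density}, and the root vectors in $\cH_o$ form a Riesz basis with parentheses of $\cH_o$.
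\end{thm}
\pf
The $j$-th eigenvalue of $A_0$ is at least $cj^{2m/n}$, so (A1) holds, and (A2) is clear. Let $P$ be multiplication by the indicator function of $\omega$.

For $u\in V_1$ let $U\in H^m(\R^n)$ be Stein's extension of $u|_\omega$. The extension operator is bounded in $L^2$ and in $H^m$ \cite[Chapter VI]{St}. Hence
\begin{equation}\label{ext}
\|U\|_{H^m}^2+r\|U\|_{L^2}^2\le Cp_r[u],\qquad r\ge1.
\end{equation}
Let $\Gamma_\delta$ denote the $\delta$-neighbourhood of $\Gamma$, and take $\delta=\delta_0r^{-1/m}$ with a small fixed $\delta_0$. Choose a smooth $\chi$ on $\Omega$ with $\chi=1$ on $\omega$, $\chi=0$ outside $\omega\cup\Gamma_\delta$, and $|\nabla^k\chi|\le C\delta^{-k}$. Then $\chi U=\chi u+\chi(U-u)\in V$, and $v=\chi U-u\in V_0$. Thus $a[u]+a[v]=a[\chi U]$. For $r=1$, this and \eqref{ext} give (A3).

Cover $\Gamma_\delta$ by the cubes of a grid of side $\delta$ which meet it. Their union $\Gamma'$ lies in $\Gamma_{C\delta}$, so $|\Gamma'|\le C\delta$. The interpolation inequality for intermediate derivatives on each cube yields
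\[
a[\chi U]\le C\delta^{-2m}\|U\|^2_{L^2(\Gamma')}+C\|U\|^2_{H^m}.
\]
Using this $v$ in the definition of $f_r$, we get
\begin{equation}\label{fr}
f_r[u]\le Cr\|U\|^2_{L^2(\Gamma')}+Cr^{-1}p_r[u].
\end{equation}
Since $\Gamma$ is Lipschitz, $\|U\|^2_{L^2(\Gamma')}\le C\delta\|U\|_{L^2}\|U\|_{H^1}$. By \eqref{ext} and interpolation this is at most $C\delta\,r^{-1+1/(2m)}p_r[u]$. Hence $\eps(r)=O(r^{-1/(2m)})$, and Theorem \ref{split} applies.

Now let $n<2m$. Give $H^m(\R^n)$ the norm $\big(\int(|\eta|^{2m}+r)|\widehat U(\eta)|^2d\eta\big)^{1/2}$. The map $U\mapsto r^{1/2}U|_{\Gamma'}$ into $L^2(\Gamma')$ then has squared Hilbert--Schmidt norm
\[
(2\pi)^{-n}\,r\,|\Gamma'|\int_{\R^n}\frac{d\eta}{|\eta|^{2m}+r}\le Cr^{(n-2)/(2m)} .
\]
By \eqref{ext} and \eqref{fr}, $F_r\le G_r+Cr^{-1}I$ with $G_r\ge0$ and $\tr G_r\le Cr^{(n-2)/(2m)}$. On the other hand, $f_r[u]\le r\|u\|^2$ and $p_r[u]\ge c_0a[u]$ on $V_1$. The min-max principle gives two bounds for the decreasingly ordered eigenvalues of $F_r$:
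\[
\mu_j(F_r)\le\mu_j(G_r)+Cr^{-1},\qquad \mu_j(F_r)\le Cr\,j^{-2m/n}.
\]
We use the first for $j\le r^{n/m}$ and the second for the other $j$, and find
\[
\tr F_r\le C\big(r^{(n-2)/(2m)}+r^{n/m-1}\big).
\]
This is bounded in the three listed cases, and Theorem \ref{main} applies.
\kasten

We now specialize to the beam of \cite[Section 6]{JTW}. Thus $\Omega=(0,1)$, $m=2$, $\varrho=1$, $E$ is constant, and $V=\{u\in H^2(0,1)\mid u(0)=u'(1)=0\}$. The coefficient $C_d$ is still only measurable on $\omega$, and we set $C_d=0$ elsewhere. Let $N$ be the number of undamped intervals.

\begin{thm}\label{beam}
\begin{enumerate}
\item The non-real eigenvalues satisfy $|\Real\lambda|\le C|\lambda|^{1/4}$, and the parentheses in $\cH_o$ can be chosen of bounded dimension. If $N\le1$, then $\cH_o$ has a Riesz basis of eigenvectors and finitely many associated vectors.
\item The growth bound of the semigroup equals the spectral bound of $\cA$.
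\item Suppose that $C_d$ takes finitely many values. Then the root vectors of $\cA$ form a Riesz basis of $\cH$ with parentheses of bounded dimension. If also $N\le1$, then $\cH$ has a Riesz basis of eigenvectors and finitely many associated vectors.
\end{enumerate}
\end{thm}

For $N=0$, Part 3 shows that the conditions on the values of $C_d$ in \cite[Theorem 6.2]{JTW} are not needed for a Riesz basis of root vectors.

\medskip
\pf
1. If $N=0$, then $Q_\lambda=q_\lambda$, and $\cH_o=\{0\}$ by \eqref{coerc}. Let $N\ge1$. The form $a$ on $V_0$ describes $N$ separate uniform beams which are clamped at $\Gamma$. Let $\varphi_j$ be an orthonormal basis of $\ker P$ consisting of their eigenfunctions, with eigenvalues $t_j^2$. Solving $E\varphi''''=t^2\varphi$ explicitly gives two familiar facts. First, $|\varphi_j^{(k)}|\le Ct_j^{k/2}$ for $k\le3$. Second, on each interval the large eigenvalues are simple and the differences of consecutive $\sqrt{t_j}$ have a positive limit.

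For $u\in V_1$ we integrate by parts in $a(u,\varphi_j)=0$. Only boundary terms on $\Gamma$ remain, and
\[
|\la u,\varphi_j\ra|\le C\max_\Gamma\big(t_j^{-1/2}|u|+t_j^{-1}|u'|\big).
\]
By \eqref{ext}, $|u|^2\le Cr^{-3/4}p_r[u]$ and $|u'|^2\le Cr^{-1/4}p_r[u]$ on $\Gamma$.

For $0\le\tau\le1$ let $Q_\lambda^\tau$ arise from $Q_\lambda$ by replacing $P^\perp(u+v)$ with $\tau P^\perp u+v$ in both arguments, where $u\in V_1$ and $v\in V_0$. For $|\lambda|>r_0$ this is a holomorphic Fredholm family. If $\lambda\ne\pm it_j$, its Schur complement on $V_1$ is
\[
q_\lambda(u,u')+\tau^2\sum_j\frac{\lambda t_j^2}{t_j^2+\lambda^2}\,\la u,\varphi_j\ra\,\overline{\la u',\varphi_j\ra}.
\]
Let $|\arg\lambda-\pi/2|\le\pi/4$, with $r=|\lambda|$ large. Relative to $p_r$ the sum has norm at most
\[
C\sum_j\frac{r^{1/4}t_j+r^{3/4}}{(r+t_j)\,|\lambda-it_j|}\le Cr^{1/4}\Big(\frac1{\dist(\lambda,\{it_j\})}+\frac{\log r}{r^{1/2}}\Big).
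\]
By \eqref{coerc} there is $C_2$ such that all $Q_\lambda^\tau$ are invertible if $\dist(\lambda,\{it_j\})\ge C_2r^{1/4}$. Taking $\tau=1$ gives the bound on $\Real\lambda$.

Choose $s_k\uparrow\infty$ with $c\le\sqrt{s_{k+1}}-\sqrt{s_k}\le C$ and $|\sqrt{s_k}-\sqrt{t_j}|\ge c$ for all $j$ and $k$. Each interval $(s_k,s_{k+1})$ contains a bounded number of the $t_j$. For $N=1$ we arrange that it contains exactly one. Let $G_k$ be the open disc with diameter $[is_k,is_{k+1}]$. On $\partial G_k$ the distance to $\{it_j\}$ is at least $ck$, while $r^{1/4}\asymp k^{1/2}$. So for large $k$ all $Q_\lambda^\tau$ are invertible there.

By the operator Rouch\'e theorem \cite{GS}, the total multiplicity of the zeros of $Q^\tau_\lambda$ in $G_k$ does not depend on $\tau$. For $\tau=0$ it is the number of points $it_j$ in $G_k$. For $\tau=1$ it is the number of eigenvalues of $\cA$ in $G_k$, since $\cA$ is a linearization of $\lambda Q_\lambda$.

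All but finitely many eigenvalues of $\cA|\cH_o$ lie in the discs $G_k$ with large $k$ or in their mirror images. We split off the others by a Riesz projection. If $z\in\partial G_k$, and $\lambda_j$ lies in $G_l$ or its mirror image, then
\[
|\Real z|\le Ck,\qquad|\Real\lambda_j|\le Cl^{1/2},\qquad|z-\lambda_j|\ge c\,(k+l)(1+|k-l|).
\]
Summation over $l$ gives \eqref{blaschke}. The discs are disjoint, so arc length on their boundaries is a Carleson measure. Part 1 now follows from Proposition \ref{interp}.

2. The assertion holds on $\cH_b$ and on $\cH_-$. Let $\sigma\le0$ be the spectral bound of $\cA$. On a parenthesis in $\cH_o$, which has dimension at most $N_0$, the operator $e^{\cA}$ is a contraction with spectral radius at most $e^\sigma$. In Schur form it is a diagonal matrix of norm at most $e^\sigma$ plus a strictly triangular one of norm at most $2$. Hence $\|e^{k\cA}\|\le Ck^{N_0-1}e^{\sigma k}$ for $k\ge1$, uniformly over the parentheses. By Part 1 the same bound holds on $\cH_o$.

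3. The map $u\mapsto u''$ takes $V$ onto $L^2(0,1)$ and turns $S$ into multiplication by $C_d/E$. By \eqref{ess}, $\sigma_{ess}(\cA)$ is the finite set of points $\lambda=-E/\alpha$ for which $\alpha>0$ and $I_\alpha=\{C_d=\alpha\}$ has positive measure. In view of Corollary \ref{bounded} it suffices to show that such a $\lambda$ is not an eigenvalue.

Let $\cA(z,\lambda z)=\lambda(z,\lambda z)$ and put $M=(E+\lambda C_d)z''$. Then $M''=-\lambda^2z$, and $M=0$ almost everywhere on $I_\alpha$. The derivative of a function in $H^1$ vanishes almost everywhere on its zero set. Hence $M'$, $M''$, $z$, $z'$ and $z''$ vanish almost everywhere on $I_\alpha$. Off $I_\alpha$ the factor $|E+\lambda C_d|$ is bounded below. So $|z''|\le C|M|$ and $|M''|\le C|z|$ almost everywhere in $(0,1)$. Gronwall's inequality, started at a point where $z=z'=M=M'=0$, gives $z=0$.
\kasten

Two questions remain open. We do not know whether the root vectors in $\cH_o$ always form a basis with parentheses for membranes or for $n\ge3$. Coefficients $C_d$ which tend to zero at the edge of a patch violate (A3) and are not covered.

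\end{document}
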